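\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Extremizers for convolution along the moment curve]
{A short proof of the existence of extremizers for convolution along the moment curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B10, 44A35; secondary 44A12}

\begin{abstract}
Let $T$ be convolution with affine arc length measure on the moment curve in
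$\rd$, $d\ge2$. Biswas proved that the non-end point $L^p\to L^q$ inequalities
for $T$ have extremizers, and that their extremizing sequences are precompact
modulo symmetries. We give a short proof. One application of the method of
refinements keeps some mass in a fixed ball, and the Euler--Lagrange equations
for the weak limit then show that no mass is lost. The same argument recovers
Biswas's end point alternative, which involves a restricted X-ray transform.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

Once a linear operator between Banach spaces is known to be bounded, one can ask
whether its norm is attained, and what the vectors that nearly attain it look
like. If the operator has a noncompact group of symmetries, the most one can
hope for is that such vectors converge after being moved by the group.

Classical work on these questions includes that of Beckner \cite{Be} on the
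Hausdorff--Young inequality and of Lieb \cite{Li} on the
Hardy--Littlewood--Sobolev inequality. They have since been studied for Fourier
restriction \cite{CS}, for convolution with measure on the paraboloid
\cite{C3}, for convolution with compactly supported measures \cite{Ta}, and for
restricted X-ray transforms \cite{B2}.

Our subject is the operator
\[
Tf(x)=\int_\R f(x+h(t))\,dt,\qquad h(t)=(t,t^2,\dots,t^d),\quad x\in\rd,\quad d\ge2.
\]
Put $p_0=\frac{d+1}2$, $q_0=\frac{d(d+1)}{2(d-1)}$, $p_1=q_0'$, $q_1=p_0'$, and
\[
\Big(\frac1{p_\theta},\frac1{q_\theta}\Big)
=(1-\theta)\Big(\frac1{p_0},\frac1{q_0}\Big)+\theta\Big(\frac1{p_1},\frac1{q_1}\Big).
\]
When $d=2$ all these pairs coincide, and $(p_\theta,q_\theta)=(\frac32,3)$.

\begin{theorem}[Littman \cite{L}, Oberlin \cite{O1}, Christ \cite{C1}, Stovall \cite{S}]
\label{bound}
$T$ is bounded from $L^{p_\theta}(\rd)$ to $L^{q_\theta}(\rd)$ for every $\theta\in[0,1]$.
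\end{theorem}

\begin{definition}
Let $S:L^p\to L^q$ be bounded. An \emph{extremizer} is a function $f\neq0$ with
$\|Sf\|_q=\|S\|\,\|f\|_p$. An \emph{extremizing sequence} is a sequence with
$\|f_n\|_p=1$ and $\|Sf_n\|_q\to\|S\|$.
\end{definition}

\begin{definition}
A \emph{symmetry} of $T:L^p\to L^q$ is an isometry
$\phi^*f=J_\phi^{1/p}f\circ\phi$ such that
$T\phi^*f=J_\psi^{1/q}(Tf)\circ\psi$ for all $f$. Here $\phi,\psi$ are
diffeomorphisms of $\rd$ with constant Jacobians $J_\phi,J_\psi$.
\end{definition}

The two theorems below are due to Biswas \cite{B1}, and the case $d=2$ is due to
Christ \cite{C3}. They are stated there for nonnegative functions. Our proofs
allow complex values at no extra cost.

\begin{theorem}\label{main}
Let $d\ge2$ and $\theta\in(0,1)$. Then $T:L^{p_\theta}\to L^{q_\theta}$ has an
extremizer. Moreover, for every extremizing sequence $\{f_n\}$ there are
symmetries $\phi_n^*$ such that a subsequence of $\{\phi_n^*f_n\}$ converges in
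$L^{p_\theta}$ to an extremizer.
\end{theorem}

The second theorem involves the restricted X-ray transform
\[
Xg(s,y')=\int_\R g\big(u,\,y'+u(2s,3s^2,\dots,ds^{d-1})\big)\,du,
\qquad (s,y')\in\R\times\R^{d-1},
\]
and two families of isometries, of $L^{p_0}$ and $L^{p_1}$ respectively:
\[
M_\eps f(s,y')=\eps^{\frac{2(d-1)}{d+1}}f\big((0,\eps y')+h(s)\big),\qquad
N_\eps g(x)=\eps^{\frac{d^2-d+2}{d+1}}g(\eps x).
\]

\begin{theorem}\label{end}
Let $d\ge3$.
\begin{enumerate}
\item Let $\{f_n\}$ be extremizing for $T:L^{p_0}\to L^{q_0}$. After applying
symmetries and passing to a subsequence, either $f_n$ converges in $L^{p_0}$ to
an extremizer for $T$, or there are $\eps_n\to0$ such that $M_{\eps_n}f_n$
converges in $L^{p_0}$ to an extremizer for $X^*:L^{p_0}\to L^{q_0}$.
\item The same holds for $T:L^{p_1}\to L^{q_1}$, with $N_{\eps_n}$ and
$X:L^{p_1}\to L^{q_1}$ in place of $M_{\eps_n}$ and $X^*$.
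\item $\|X^*\|_{L^{p_0}\to L^{q_0}}\le\|T\|_{L^{p_0}\to L^{q_0}}$. Equality
holds if some extremizing sequence for $T:L^{p_0}\to L^{q_0}$ has no
subsequence that converges modulo symmetries.
\end{enumerate}
\end{theorem}

\begin{corollary}
For $d\ge3$, at least one of $T:L^{p_0}\to L^{q_0}$ and $X:L^{p_1}\to L^{q_1}$
has an extremizer.
\end{corollary}

Our proof of Theorem~\ref{main} uses only Theorem~\ref{bound} and textbook
facts. For Theorem~\ref{end} we also use the Lorentz space form of Stovall's end
point bound, as does \cite{B1}.

\section{Outline of the proof}

The proofs in \cite{C3,B1} show that \emph{almost all} the mass of a near
extremizer can be confined to a bounded region and a bounded range of heights.
This takes a mock distance on the family of paraballs, covering lemmas, an
almost orthogonality lemma, a trilinear estimate, and an iterated decomposition.
We use none of these, because it is enough to confine \emph{some} of the mass.

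Suppose that $f_n,g_n$ are unit vectors and that $\langle Tf_n,g_n\rangle$ tends
to the norm $A$ of $T$. In Sections~\ref{S:para} and~\ref{S:lor} we move the
pair by a symmetry so that $\int_B|g_n|\ge c$ for a fixed ball $B$. In
Section~\ref{S:weak} we show that the weak limits $f,g$ are nonzero and solve
the Euler--Lagrange equations. This gives
\[
m:=\|f\|_p^p=\|g\|_{q'}^{q'}=A^{-1}\langle Tf,g\rangle\le m^{1/p+1/q'}.
\]
Since $1/p+1/q'>1$, it follows that $m=1$, so the convergence is strong.
Section~\ref{S:end} runs the same argument for a family of operators that joins
$T$ to $X^*$.

The ingredients have the following sources. Theorem~\ref{para} is a weak form of
the descriptions of quasiextremal sets in \cite{C2,B1}. As in \cite{B1}, it is
proved by Christ's method of refinements \cite{C1}, with parameters put in
increasing order as in Dendrinos and Stovall \cite{DS}. Reducing to level sets
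by a Lorentz space bound is also from \cite{C2,C3}. The principle that a nonzero
almost everywhere limit suffices is Lieb's \cite{Li}. Obtaining such a limit
from the Euler--Lagrange equation and local compactness is a familiar device;
Kalachev and Sadov \cite{KS} use a version of it for convolution with $L^r$
kernels. The rescalings $M_\eps,N_\eps$ are from \cite{B1}, where the idea of
looking at $X$ is credited to Christ. What is new here is the way these are
combined, which bypasses the localization theory.

\section{Notation}

We fix $\theta\in[0,1]$ and write $(p,q)=(p_\theta,q_\theta)$ and
$A=\|T\|_{L^p\to L^q}$. Then $1<p<q<\infty$ and
\[
\frac1p-\frac1q=\frac1D,\qquad D=\frac{d(d+1)}2.
\]
Constants $c,C$, and those implicit in $\lesssim$ and $\sim$, depend only on $d$
and $\theta$ unless we say otherwise. Sets and functions are Borel, and $B(0,r)$
is a Euclidean ball. We write $\langle f,g\rangle=\int f\bar g$ and
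$\cT(E,F)=\langle T\chi_E,\chi_F\rangle$.

Let $\cR f(x)=f(-x)$. Then $T^*=\cR T\cR$ and
$(q',p')=(p_{1-\theta},q_{1-\theta})$. So estimates for $T$ at $1-\theta$ are
estimates for $T^*:L^{q'}\to L^{p'}$.

We use van der Corput's lemma in the following form \cite[Proposition 2.1]{SW}.
For real $c_0,\dots,c_d$,
\begin{equation}\label{vdc}
\Big|\int_{-R}^Re^{i(c_0+c_1t+\dots+c_dt^d)}\,dt\Big|
\le C_{d,R}\,(|c_1|+\dots+|c_d|)^{-1/d}.
\end{equation}

\section{Symmetries}

The symmetries form a group. Given one, put $\psi^*g=J_\psi^{1/q'}g\circ\psi$.
Then $\psi^*$ is an isometry of $L^{q'}$, and
\[
\langle T\phi^*f,\psi^*g\rangle=\langle Tf,g\rangle.
\]
To \emph{apply a symmetry} is to replace $f,g$ by $\phi^*f,\psi^*g$, and sets
$E,F$ by $\phi^{-1}E,\psi^{-1}F$. This preserves
$\cT(E,F)\,|E|^{-1/p}|F|^{-1/q'}$.

By the binomial theorem there is a matrix $G_s$ of determinant $1$ with
$h(s+t)=h(s)+G_sh(t)$ for all $t$. For $v\in\rd$, $s\in\R$ and $r>0$, let
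\begin{equation}\label{sym}
\psi(x)=v+G_s(rx_1,r^2x_2,\dots,r^dx_d),\qquad \phi(y)=\psi(y)+h(s).
\end{equation}
Then $\phi(x+h(t))=\psi(x)+h(s+rt)$, so $T(f\circ\phi)=r^{-1}(Tf)\circ\psi$.
Both Jacobians equal $r^D$, so this is a symmetry. It multiplies $|E|$ and $|F|$
by $r^{-D}$.

When $d=2$ we need one more family. For $\eps>0$ let
\begin{equation}\label{sym2}
\phi(y)=\big(y_1,\,y_1^2+\eps(y_2-y_1^2)\big),\qquad
\psi(x)=\big(\eps x_1,\,\eps(x_2+x_1^2)-\eps^2x_1^2\big).
\end{equation}
From $Tf(x)=\int f(s,\,s^2+x_2+x_1^2-2x_1s)\,ds$ we see that
$T(f\circ\phi)=(Tf)\circ\psi$. Since $J_\phi=\eps$, $J_\psi=\eps^2$ and
$(p,q)=(\frac32,3)$, this is a symmetry. It multiplies $|F|/|E|$ by $\eps^{-1}$.

\section{Quasiextremal pairs and paraballs}\label{S:para}

By a \emph{paraball} we mean a set $\bar x+G_{\bar t}B(0,r)$. The next theorem
contains all the geometry that we need. Theorem~\ref{main} uses only the case
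$\alpha=1$.

\begin{theorem}\label{para}
Let $K\ge1$ and $0<\alpha\le1$. Suppose that
\[
|E|\le K\alpha^{d-1},\qquad |F|\le K\alpha^d,\qquad \cT(E,F)\ge K^{-1}\alpha^d.
\]
Then there are $\bar x\in\rd$ and $\bar t\in\R$ with
$\big|F\cap\big(\bar x+G_{\bar t}B(0,C\alpha)\big)\big|\ge c\alpha^d$.
Here the constants depend only on $d$ and $K$.
\end{theorem}

\begin{proof}
Let $V(t_1,\dots,t_d)=\prod_{i<j}|t_j-t_i|$. Any map of the form
$\Phi(t)=z\pm h(t_1)\pm\dots\pm h(t_d)$ has Jacobian $d!\,V$. By B\'ezout's
theorem, no point has more than $d!$ preimages at which $V\ne0$. Hence
\begin{equation}\label{jac}
\int_{\Phi^{-1}(H)}V\,dt\le|H|\qquad\text{for every }H\subset\rd.
\end{equation}

\emph{Step 1: refinement.}
After intersecting with a large ball, we may assume that $E,F$ are bounded and
$\cT(E,F)\ge\alpha^d/(2K)$. The set
\[
U=\{(x,y,t):x\in F,\ y\in E,\ y=x+h(t)\}
\]
has measure $\cT(E,F)$ with respect to $dx\,dt=dy\,dt$. Let
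$\delta=(8(d+1)K^2)^{-1}$. Call an index $j$ \emph{long} if $d-j$ is even, and
\emph{short} otherwise. For long $j$, put $\lambda_j=\delta$, and let a
\emph{$j$-fibre} be the set of triples with a given $x$. For short $j$, put
$\lambda_j=\delta\alpha$, and let a $j$-fibre be the set of triples with a given
$y$. Each fibre is parametrized and measured by $t$.

Define $U=U_{d+1}\supset U_d\supset\dots\supset U_0$ as follows. A triple
$(x,y,t)\in U_j$ belongs to $U_{j-1}$ if its \emph{successors} have measure at
least $\lambda_j$. By successors we mean the points of $U_j$ on the same
$j$-fibre with parameter greater than $t+\lambda_j$.

To the right of any deleted point, the fibre contains less than $2\lambda_j$ of
$U_j$. So each fibre loses measure at most $2\lambda_j$. Thus
$|U_j\setminus U_{j-1}|$ is at most $2\delta|F|$ or $2\delta\alpha|E|$, and in
either case at most $2\delta K\alpha^d$. The total loss is at most
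$\alpha^d/(4K)$, so $U_0\neq\emptyset$.

\emph{Step 2: a random path.}
Fix $(x^0,y^0,t_0)\in U_0$. For $j=1,\dots,d+1$, choose $(x^j,y^j,t_j)\in U_j$
uniformly at random among the successors of $(x^{j-1},y^{j-1},t_{j-1})$. Given
the past, $t_j$ has density at most $1/\lambda_j$, and
\[
\rho_j:=(t_j-t_{j-1})/\lambda_j\ge1.
\]
Put $z^j=y^j$ for long $j$ and $z^j=x^j$ for short $j$. Then
\[
z^j=z^{j-1}+(-1)^{d-j}h(t_j),\qquad z^d\in E,\qquad z^{d+1}\in F.
\]
The $t_j$ increase, and of two consecutive indices one is long. So
$t_j-t_i\ge\delta$ whenever $j\ge i+2$, and therefore
$V(t_1,\dots,t_d)\gtrsim\prod_{j=2}^d\lambda_j\rho_j$. The joint density of
$(t_1,\dots,t_d)$ is at most $(\lambda_1\cdots\lambda_d)^{-1}$. Applying
\eqref{jac} to the map $(t_1,\dots,t_d)\mapsto z^d$ gives
\[
\lambda_1(\lambda_2\cdots\lambda_d)^2\,\EE[\rho_2\cdots\rho_d]\lesssim|E|.
\]
Since $\lambda_j\lambda_{j+1}\sim\alpha$, the first factor is comparable to
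$\alpha^{d-1}\lambda_d\sim\alpha^{d-1}$. Thus
\begin{equation}\label{w1}
\EE[\rho_2\cdots\rho_d]\lesssim1.
\end{equation}
Now fix $t_1$ and argue in the same way with the map
$(t_2,\dots,t_{d+1})\mapsto z^{d+1}$. The corresponding factor is comparable to
$\alpha^{d-1}\lambda_{d+1}\sim\alpha^d$. So for every set $H$,
\begin{equation}\label{w2}
\alpha^d\,\EE\big[\chi_H(z^{d+1})\,\rho_3\cdots\rho_{d+1}\,\big|\,t_1\big]\lesssim|H|.
\end{equation}

\emph{Step 3: the path stays in a paraball.}
By \eqref{w1}, and \eqref{w2} with $H=F$, we have $\EE\rho_j\lesssim1$ for
$2\le j\le d+1$. Fix a value of $t_1$ for which
$\EE[\rho_2+\dots+\rho_{d+1}\,|\,t_1]\lesssim1$; this also fixes $x^1$. With
conditional probability at least $\frac12$, all of $\rho_2,\dots,\rho_{d+1}$ are
$O(1)$. On this event $|t_j-t_1|\lesssim1$ for $j\ge1$, and
$t_j-t_{j-1}\lesssim\alpha$ for short $j\ge2$. The point $x^j$ moves only at
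short steps, so
\[
z^{d+1}-x^1=\sum_{\substack{2\le j\le d+1\\ j\text{ short}}}\big(h(t_{j-1})-h(t_j)\big)
=G_{t_1}\sum_{\substack{2\le j\le d+1\\ j\text{ short}}}\big(h(t_{j-1}-t_1)-h(t_j-t_1)\big).
\]
The last sum is $O(\alpha)$. Hence, with conditional probability at least
$\frac12$, the point $z^{d+1}$ lies in $H=F\cap(x^1+G_{t_1}B(0,C\alpha))$. Now
\eqref{w2} gives $|H|\gtrsim\alpha^d$.
\end{proof}

\section{Lorentz spaces and quasiextremal functions}\label{S:lor}

For $0\le f\in L^p$ write
\[
E_j=\{2^j\le f^p<2^{j+1}\},\qquad a_j=2^j|E_j|\qquad(j\in\mathbb Z).
\]
Then $\sum a_j\le\|f\|_p^p$, and the Lorentz norms satisfy
$\|f\|_{p,r}^r\sim\sum a_j^{r/p}$. For $0\le g\in L^{q'}$ define $F_k$ and
$b_k=2^k|F_k|$ in the same way, with $g^{q'}$ in place of $f^p$.

\begin{lemma}\label{lor}
There is $\sigma>0$ such that, whenever $f,g\ge0$, $\|f\|_p\le1$ and
$\|g\|_{q'}\le1$,
\[
\|Tf\|_q\lesssim\sup_ja_j^\sigma,\qquad \|T^*g\|_{p'}\lesssim\sup_kb_k^\sigma.
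\]
\end{lemma}

\begin{proof}
By reflection it suffices to prove the first bound for every $\theta\in[0,1]$.
It holds with $\sigma=\frac1p-\frac1r$ if $T$ maps $L^{p,r}$ to $L^q$ for some
$r>p$.

\emph{The case $d\ge3$, $0<\theta<1$.} Here $p_0\ne p_1$ and $q_0\neq q_1$. The
Marcinkiewicz theorem \cite[Theorem V.3.15]{SWe} and Theorem~\ref{bound} give
$T:L^{p,r}\to L^{q,r}$ for all $r\ge1$. Take $r=q$.

\emph{The case $d=2$.} This case is also known \cite{BOS}. We include a
multilinear proof in the style of Oberlin \cite{O2}. The map
$(s,t)\mapsto h(t)-h(s)$ is injective off the diagonal and has Jacobian
$2|t-s|$. Also $\int_W|t-s|\,dt\ge|W|^2/4$ for any $W\subset\R$. Therefore
\[
\int T\chi_E\,(T\chi_{E'})^2
\le4\iiint\chi_E(x+h(s))\chi_{E'}(x+h(t))\,|t-s|\,dt\,ds\,dx=2|E||E'|.
\]
By Cauchy--Schwarz,
$\int T\chi_{E_i}T\chi_{E_j}T\chi_{E_k}\le2|E_i||E_j|^{1/2}|E_k|^{1/2}$. Since
$f\lesssim\sum2^{2j/3}\chi_{E_j}$, expanding the cube and letting $i$ be the
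largest index gives
\[
\|Tf\|_3^3\lesssim\sum_i\sum_{j,k\le i}2^{-(i-j)/6}\,2^{-(i-k)/6}\,a_i\,(a_ja_k)^{1/2}
\lesssim\sup_ja_j.
\]

\emph{The case $d\ge3$, $\theta\in\{0,1\}$.} This case is used only for
Theorem~\ref{end}. Stovall's end point theorem \cite{S} includes the statement
that $T$ maps $L^{p,r}$ to $L^q$ for $p<r<q$.
\end{proof}

\begin{proposition}\label{nonvan}
Let $0\le\theta<1$. Let $f,g\ge0$ satisfy $\|f\|_p=\|g\|_{q'}=1$ and
$\langle Tf,g\rangle\ge A/2$. Then there are a symmetry and a number
$\alpha\in(0,1]$, with $\alpha=1$ if $\theta>0$, such that
\[
\int_{B(0,C\alpha)}\psi^*g\ge c\,\alpha^{d/q}.
\]
\end{proposition}

\begin{proof}
Discard the parts of $f$ and $g$ on those $E_j$ and $F_k$ for which $a_j<\eta$
and $b_k<\eta$, respectively. By Lemma~\ref{lor}, this lowers
$\langle Tf,g\rangle$ by $O(\eta^\sigma)$. Fix $\eta\sim1$ so that the loss is
at most $A/4$. At most $\eta^{-2}$ pairs $(j,k)$ remain, so one of them has
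$2^{j/p+k/q'}\cT(E_j,F_k)\gtrsim1$. Put $E=E_j$ and $F=F_k$. Since
$a_j,b_k\in[\eta,1]$,
\begin{equation}\label{sets}
\cT(E,F)\gtrsim|E|^{1/p}|F|^{1/q'},\qquad g\gtrsim|F|^{-1/q'}\ \text{ on }F.
\end{equation}
Both properties are preserved by symmetries.

Next we arrange that $|F|\sim\alpha|E|$. If $d=2$, take $\alpha=1$ and apply
\eqref{sym2}. If $d\ge3$, then $1/p_0<1/p_1$. Comparing \eqref{sets} with
Theorem~\ref{bound} at the two end points gives
\[
(|E|/|F|)^{1/p-1/p_i}\lesssim1\qquad(i=0,1).
\]
For $0<\theta<1$ this says that $|E|\sim|F|$, and we take $\alpha=1$. For
$\theta=0$ it says that $|F|\lesssim|E|$, and we take $\alpha=\min(1,|F|/|E|)$.

Apply a dilation \eqref{sym} to make $|F|=\alpha^d$. Then
$|E|\sim\alpha^{d-1}$. Also $\cT(E,F)\gtrsim\alpha^d$ by \eqref{sets}, because
either $\alpha=1$, or $\theta=0$ and $\frac{d-1}{p}=\frac d{q}$.
Theorem~\ref{para} and \eqref{sets} now give a paraball
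$\bar x+G_{\bar t}B(0,C\alpha)$ on which the integral of $g$ is
$\gtrsim\alpha^{d-d/q'}=\alpha^{d/q}$. Finally apply \eqref{sym} with
$(v,s,r)=(\bar x,\bar t,1)$.
\end{proof}

\section{Weak convergence and extremizers for $\theta\in(0,1)$}\label{S:weak}

The two lemmas of this section hold for all $\theta\in[0,1]$.

\begin{lemma}\label{local}
If $f_n\rightharpoonup f$ in $L^p$, then $Tf_n\to Tf$ in $L^1_{\loc}$. If
$g_n\rightharpoonup g$ in $L^{q'}$, then $T^*g_n\to T^*g$ in $L^1_{\loc}$.
\end{lemma}

\begin{proof}
By reflection and linearity it suffices to prove the first claim, with $f=0$ and
$\|f_n\|_p\le1$. Fix a ball $B$, and let $T_R$ be the part of $T$ where
$|t|\le R$. Since $T^*\chi_B\in L^{p'}$, dominated convergence gives
\[
\sup_n\|(T-T_R)f_n\|_{L^1(B)}\le\|(T-T_R)^*\chi_B\|_{p'}\to0\qquad(R\to\infty).
\]
Fix $R$, and let $P_\delta$ be convolution with a standard mollifier of width
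$\delta$. By \eqref{vdc}, the Fourier multiplier of $T_R$ tends to $0$ at
infinity. So the norm of $T_R(I-P_\delta)$ on $L^2$ tends to $0$ with $\delta$.
Its norms on $L^1$ and $L^\infty$ are at most $4R$, so by interpolation its norm
on $L^p$ tends to $0$ too. Finally, $T_RP_\delta$ is convolution with a bounded
function of compact support. Hence $T_RP_\delta f_n\to0$ pointwise and
boundedly, and so in $L^1(B)$.
\end{proof}

The next lemma replaces the localization theory. For Theorem~\ref{main} we take
$S_n=S=T$.

\begin{lemma}\label{noloss}
Let $S_n,S:L^p\to L^q$ have norm at most $A$. Let $f_n\rightharpoonup f$ in
$L^p$ and $g_n\rightharpoonup g$ in $L^{q'}$, where
$\|f_n\|_p=\|g_n\|_{q'}=1$. Suppose that
\begin{enumerate}
\item[(a)] $\langle S_nf_n,g_n\rangle\to A$;
\item[(b)] $S_nf_n\to Sf$ and $S_n^*g_n\to S^*g$ in $L^1_{\loc}$;
\item[(c)] $\liminf\int_B|g_n|>0$ for some ball $B$.
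\end{enumerate}
Then $f_n\to f$ and $g_n\to g$ in norm, and $\langle Sf,g\rangle=A$.
\end{lemma}

\begin{proof}
Put $w_n=S_nf_n/A$ and $w=Sf/A$. By Young's inequality, the function
\[
Y(a,b)=\frac{|a|^q}q+\frac{|b|^{q'}}{q'}-\operatorname{Re}(a\bar b)
\]
is nonnegative, and it vanishes only when $b=|a|^{q-2}a$. It tends to infinity
with $|b|$, locally uniformly in $a$. By (a),
\[
\int Y(w_n,g_n)\le1-\operatorname{Re}\langle w_n,g_n\rangle\to0.
\]
So along a subsequence $Y(w_n,g_n)\to0$ and, by (b), $w_n\to w$, both almost
everywhere. It follows that $g_n\to|w|^{q-2}w$ almost everywhere. As $\{g_n\}$
is bounded in $L^{q'}$ with $q'>1$, this convergence also holds in
$L^1_{\loc}$. Therefore $g=|w|^{q-2}w$, and $g\neq0$ by (c). In particular
$\langle Sf,g\rangle=A\|g\|_{q'}^{q'}$.

The same argument applied to the adjoints gives
$\langle Sf,g\rangle=A\|f\|_p^p$. Thus $m=\|f\|_p^p=\|g\|_{q'}^{q'}$ lies in
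$(0,1]$, and
\[
Am=\langle Sf,g\rangle\le A\|f\|_p\|g\|_{q'}=Am^{1+1/D}.
\]
Hence $m=1$. In $L^r$ with $1<r<\infty$, weak convergence together with
convergence of norms implies strong convergence \cite[Theorem 2.11]{LL}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\{f_n\}$ be an extremizing sequence; one exists by the definition of $A$.
Choose $g_n$ with $\|g_n\|_{q'}=1$ and $\langle Tf_n,g_n\rangle=\|Tf_n\|_q$. For
large $n$, Proposition~\ref{nonvan} applies to $(|f_n|,|g_n|)$. After applying
symmetries we therefore have $\int_{B(0,C)}|g_n|\ge c$. Pass to a subsequence
along which $f_n\rightharpoonup f$ and $g_n\rightharpoonup g$. By
Lemma~\ref{local}, the hypotheses of Lemma~\ref{noloss} hold with $S_n=S=T$. So
$f_n\to f$ in $L^p$, and $\|Tf\|_q=A=A\|f\|_p$. \qed

\section{Extremizers at end points}\label{S:end}

Let $d\ge3$ and $(p,q)=(p_0,q_0)$. Write $x=(u,x')$, $y=(s,y')$ and
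$\gamma(s)=(s^2,\dots,s^d)$. For $0\le\eps\le1$ define
\[
\Gamma_\eps(u,s)=-\int_0^u\gamma'(s-\eps v)\,dv,\qquad
S_\eps f(u,x')=\int_\R f\big(s,\,x'+\Gamma_\eps(u,s)\big)\,ds.
\]
Then $S_0=X^*$. For $\eps>0$ we have
$\eps\Gamma_\eps(u,s)=\gamma(s-\eps u)-\gamma(s)$. The substitution
$s=\eps u+t$ then gives $S_\eps M_\eps f(x)=\eps^{d/q}Tf(\eps x)$. The exponent
in the definition of $N_\eps$ is $d/q'$, so
\begin{equation}\label{conj}
\langle S_\eps M_\eps f,N_\eps g\rangle=\langle Tf,g\rangle,\qquad
\|S_\eps\|_{L^p\to L^q}=A\qquad(0<\eps\le1).
\end{equation}
If $f$ is continuous with compact support, then $S_\eps f\to S_0f$ pointwise as
$\eps\to0$. By Fatou's lemma,
\begin{equation}\label{Xnorm}
\|X^*\|_{L^p\to L^q}\le A.
\end{equation}

\begin{lemma}\label{local2}
Let $\eps_n\to0$, $f_n\rightharpoonup f$ in $L^p$, and $g_n\rightharpoonup g$ in
$L^{q'}$. Then $S_{\eps_n}f_n\to S_0f$ and $S_{\eps_n}^*g_n\to S_0^*g$ in
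$L^1_{\loc}$.
\end{lemma}

\begin{proof}
We repeat the three steps of Lemma~\ref{local}, uniformly in $\eps\in[0,1]$. Let
$B=[-L,L]^d$ and $R>2L$. Let $S_\eps^R$ be $S_\eps$ with the cutoff
$|u|,|s|\le R$ inserted.

\emph{Tails.} If $|u|\le L$ and $|s|>R$, the last component of
$\partial_u\Gamma_\eps$ is $-d(s-\eps u)^{d-1}$, of size $\gtrsim|s|^{d-1}$. So
$S_\eps^*\chi_B(s,y')\lesssim L|s|^{1-d}$ for $|s|>R$. The first component of
$\Gamma_\eps$ is $\eps u^2-2us$, so $S_\eps\chi_B(u,x')\le L/|u|$. Moreover
$\int S_\eps^*\chi_B(s,y')\,dy'=\int S_\eps\chi_B(u,x')\,dx'=|B|$. Since
$(d-1)(p'-1)=2$ and $q>2$, we obtain
\[
\int_{|s|>R}(S_\eps^*\chi_B)^{p'}\lesssim_L R^{-1},\qquad
\int_{|u|>R}(S_\eps\chi_B)^{q}\lesssim_L R^{2-q}.
\]
By H\"older's inequality, the norms of $S_\eps-S_\eps^R:L^p\to L^1(B)$ and
$(S_\eps-S_\eps^R)^*:L^{q'}\to L^1(B)$ tend to $0$ as $R\to\infty$, uniformly in
$\eps$.

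\emph{High frequencies.} Fix $R$. Let $P_\delta$ be convolution in the last
$d-1$ variables with an even mollifier $\varphi_\delta$. It is self-adjoint and
commutes with $S_\eps^R$. After a Fourier transform in these variables,
$S_\eps^R$ acts at frequency $\xi=(\xi_2,\dots,\xi_d)$ as the operator $K_\xi$
on $L^2[-R,R]$ with kernel $e^{i\xi\cdot\Gamma_\eps(u,s)}$. The kernel of
$K_\xi K_\xi^*$ at $(u,\tilde u)$ is
\[
\int_{-R}^Re^{iQ(s)}\,ds,\qquad Q(s)=\int_u^{\tilde u}\xi\cdot\gamma'(s-\eps v)\,dv.
\]
For $2\le k\le d$, the coefficient of $s^{k-1}$ in $Q/(\tilde u-u)$ is
$k\xi_k+O_R(\sum_{l>k}|\xi_l|)$. So the nonconstant coefficients of $Q$ have
total size $\gtrsim_R|u-\tilde u||\xi|$. By \eqref{vdc}, and because $2/d<1$,
the Hilbert--Schmidt norm of $K_\xi K_\xi^*$ is $O_R(|\xi|^{-1/d})$. Also
$\|K_\xi\|\le2R$. Hence the norm of $S_\eps^R(I-P_\delta)$ on $L^2$ tends to $0$
with $\delta$, uniformly in $\eps$. Its norms on $L^1$ and $L^\infty$ are at
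most $4R$. So the same convergence holds on every $L^r$ with $1<r<\infty$, and
also for the adjoint.

\emph{Low frequencies.} The operator $S_\eps^RP_\delta$ has kernel
\[
\chi_{\{|u|,|s|\le R\}}\,\varphi_\delta\big(x'+\Gamma_\eps(u,s)-y'\big).
\]
For fixed $x$, this converges in $L^{p'}(dy)$ as $\eps\to0$, and its norm is
bounded independently of $x$ and $\eps$. The same is true in $L^q(dx)$ for fixed
$y$. So $S_{\eps_n}^RP_\delta f_n\to S_0^RP_\delta f$ and
$(S_{\eps_n}^RP_\delta)^*g_n\to(S_0^RP_\delta)^*g$, pointwise and boundedly.
Letting $n\to\infty$, then $\delta\to0$, then $R\to\infty$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{end}}
Let $f_n\in L^p$ and $g_n\in L^{q'}$ be unit vectors with
$\langle Tf_n,g_n\rangle\to A$. By Proposition~\ref{nonvan}, after applying
symmetries there are $\alpha_n\in(0,1]$ such that, for large $n$,
\[
\int_{B(0,C\alpha_n)}|g_n|\ge c\,\alpha_n^{d/q},\qquad\text{that is,}\qquad
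\int_{B(0,C)}|N_{\alpha_n}g_n|\ge c.
\]
Pass to a subsequence along which $\alpha_n$ converges.

If the limit is positive, then $\liminf\int_{B(0,C)}|g_n|>0$.
Lemmas~\ref{local} and~\ref{noloss} show that a subsequence of $(f_n,g_n)$
converges in norm to a pair $(f,g)$ with $\langle Tf,g\rangle=A$.

If the limit is $0$, pass to a subsequence along which $M_{\alpha_n}f_n$ and
$N_{\alpha_n}g_n$ have weak limits $f$ and $g$. By \eqref{conj}, \eqref{Xnorm}
and Lemma~\ref{local2}, Lemma~\ref{noloss} applies with $S_n=S_{\alpha_n}$ and
$S=X^*$. So both sequences converge in norm, and $\langle X^*f,g\rangle=A$.
Hence $\|X^*\|=A$, the function $f$ is an extremizer for $X^*$, and $g$ is an
extremizer for $X$.

Given an extremizing sequence $\{f_n\}$ for $T:L^{p_0}\to L^{q_0}$, choose $g_n$
by duality. The two cases above prove (1), and with \eqref{Xnorm} they prove
(3).

For (2), let $\{\tilde f_n\}$ be extremizing for $T:L^{p_1}\to L^{q_1}$. Then
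$g_n=\cR\tilde f_n$ is extremizing for $T^*:L^{q'}\to L^{p'}$. Choose $f_n$ by
duality and apply the two cases above. The conclusions transfer from $g_n$ to
$\tilde f_n$ for three reasons. Each $\cR\psi^*\cR$ is a symmetry of
$T=\cR T^*\cR:L^{p_1}\to L^{q_1}$. The reflection $\cR$ commutes with $N_\eps$.
Finally, $\cR$ preserves the extremizers of $X$, since
$X\cR g(s,y')=Xg(s,-y')$. \qed

\end{document}
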